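# Vanishing cycles and the sign of the Euler characteristic of perverse sheaves on irregular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a relative form of the Franecki–Kapranov formula in which the coefficients of the Gaussian degrees are Euler characteristics of perverse sheaves on fibers. It follows that perverse sheaves over any field have nonnegative Euler characteristic on a projective variety all of whose positive-dimensional subvarieties become irregular after normalization and a finite étale cover. We prove the Arapura–Wang conjecture, together with the underlying $L^2$-vanishing theorem, for virtually locally indicable fundamental groups and, for constant coefficients, for virtually irregular threefolds. No linearity of the fundamental group is assumed. The general conjecture is not settled here.

## 1. Introduction and statement of results

Let $X$ be a complex algebraic variety, possibly singular, and let $k$ be a field. We ask when $\chi(X,P)\geq 0$ for every perverse sheaf $P$ of $k$-vector spaces on $X$. The basic example is a semiabelian variety $G$. Franecki and Kapranov [9] showed that a constructible complex $F$ on $G$ with characteristic cycle $\sum n_W[T^*_WG]$ satisfies

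$$\chi(G,F)=\sum_W n_W\,\mathrm{gdeg}(W).\tag{1.1}$$

Here $\mathrm{gdeg}(W)\geq 0$ is the degree of the Gauss map of $W$, and $n_W\geq 0$ if $F$ is perverse. Projective manifolds with nef cotangent bundle have the same positivity property [2], [16].

Recall that a projective variety $X$ has *large fundamental group* if, for every irreducible closed $Z\subset X$ of positive dimension, the fundamental group of the normalization $Z^\nu$ has infinite image in $\pi_1(X)$. Aspherical projective manifolds are examples. Arapura and Wang [2] conjectured that largeness forces $\chi(X,P)\geq 0$. For the shifted constant sheaf on a manifold this is the Chern–Hopf–Thurston inequality $(-1)^{\dim X}\chi(X)\geq 0$. Deng and Wang [6] proved the conjecture when largeness is detected by a linear representation of $\pi_1(X)$.

We show that no single map or representation has to work for all of $X$. It is enough that each subvariety has some nonconstant map of its own. Call a proper map $f:X\to M$ *admissible* in the following three cases.

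- (a) $M$ is a semiabelian variety and $f$ is a morphism.
- (b) $M$ is a projective manifold with nef cotangent bundle and $f$ is a morphism.
- (c) $X$ is projective, $M$ is the quotient of a period domain by a torsion-free discrete group, and $f$ is holomorphic and horizontal.

In all three cases every irreducible closed $W\subset f(X)$ has a Gaussian degree $\mathrm{gdeg}(W)\geq 0$; see Section 2.

**(1.2) Theorem.** *Let $f:X\to M$ be admissible and let $F$ be a bounded constructible complex on $X$. There are finitely many irreducible $W\subset f(X)$, and for each of them a constructible complex $F_W$ on the fiber $X_W$ over a general point of $W$, such that*
$$\chi(X,F)=\sum_W \mathrm{gdeg}(W)\,\chi(X_W,F_W).$$
*If $F$ is perverse, then so are all the $F_W$.*

The $F_W$ are complexes of vanishing cycles. Since they are again perverse, the formula can be iterated.

**(1.3) Theorem.** *Suppose that for every irreducible closed $Z\subset X$ of positive dimension, some connected finite étale cover of $Z^\nu$ has a nonconstant admissible map. Then $\chi(X,P)\geq 0$ for every perverse sheaf $P$ on $X$, over any field.*

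For projective $Z$ the hypothesis holds if some finite étale cover of $Z^\nu$ has $b_1>0$. It also holds if $Z^\nu$ carries a polarized integral variation of Hodge structure with infinite monodromy.

**(1.4) Corollary.** *Let $X$ be a smooth projective surface having a finite étale cover with $b_1>0$. All perverse sheaves on $X$ have nonnegative Euler characteristic if and only if $X$ contains no rational curve.*

Indeed, a curve of positive geometric genus maps nontrivially to its Jacobian. A rational curve carries a perverse sheaf of Euler characteristic $-2$.

**(1.5) Corollary.** *Let $X$ be projective with large fundamental group. Suppose that every infinite finitely generated subgroup of $\pi_1(X)$ has a finite index subgroup mapping onto $\mathbb Z$. Then $\chi(X,P)\geq 0$ for all perverse sheaves over any field.*

Indeed, every $Z^\nu$ then has a finite étale cover with $b_1>0$. The corollary applies to all virtually locally indicable groups. (A group is *locally indicable* if each nontrivial finitely generated subgroup maps onto $\mathbb Z$.) Iterated extensions of free groups and orientable surface groups are examples.

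In this situation the inequality comes from a vanishing theorem. Let $\pi_1(X)\to\Gamma$ be a homomorphism, and consider two kinds of coefficients.

- (i) $k=\mathbb C$ and $R$ is the von Neumann algebra of $\Gamma$.
- (ii) $\Gamma$ is locally indicable, $k$ is arbitrary, and $R$ is a Hughes-free division ring of fractions of $k\Gamma$.

The ring in (ii) exists if $k$ has characteristic zero [13]. It exists for every $k$ if $\Gamma$ is residually (locally indicable and amenable) [12]. We regard $R$ as a local system on $X$ and put
$$b_i(X,P)=\dim_R H^i(X,P\otimes R).$$
In case (i) these are the $L^2$-Betti numbers of $P$.

**(1.6) Theorem.** *Let $X$ be projective. Suppose that for every irreducible closed $Z\subset X$ of positive dimension, the image of $\pi_1(Z^\nu)$ in $\Gamma$ has a finite index subgroup mapping onto $\mathbb Z$. Then $b_i(X,P)=0$ for all perverse $P$ and all $i\neq 0$.*

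In particular, Singer's conjecture holds for aspherical projective manifolds with virtually locally indicable fundamental group. So does its analogue in characteristic $p$ whenever the coefficients (ii) are available. In dimension three one irregular cover is enough, and nothing need be assumed about subgroups.

**(1.7) Theorem.** *Let $X$ be a smooth projective threefold with large fundamental group.*

*(a) If a finite étale cover of $X$ has a nonconstant admissible map, then $\chi(X)\leq 0$.*

*(b) If a finite étale cover of $X$ has $b_1>0$, then the $L^2$-Betti numbers of the universal cover of $X$ vanish outside degree $3$.*

The closest earlier work is [6], where vanishing cycles of multivalued 1-forms are used to simplify conormal cycles step by step. We keep the sheaves rather than their cycles. This lets us pass to normalizations and use fundamental groups of subvarieties that $\pi_1(X)$ does not see. The difference is essential: Example 3.4 satisfies Theorem 1.3 and yet contains a curve of negative Gaussian degree.

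A vanishing theorem of the type of (1.6) for finite Albanese maps, Hermitian locally symmetric varieties and iterated Kodaira fibrations is due to Arapura [1]. Circle-valued Morse theory on subvarieties of semiabelian varieties appears in [15]. The use of cyclic covers in Section 4 follows Lück's argument for mapping tori [17, Theorem 1.39], and Lemma 6.1 rests on ideas of Gromov [11]. We never use that the universal cover is Stein, which can fail for large fundamental groups [19].

These results fall short of the Arapura–Wang conjecture, and they do not contain the theorem of [6]. They say nothing about a variety with no admissible map on any finite étale cover. What Theorem 1.3 shows in general is that a counterexample must contain a subvariety of positive dimension whose normalization is of this kind. In particular, all finite index subgroups of the fundamental group of that normalization have finite abelianization.

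## 2. The Gaussian degree in an admissible target

Let $M$ be a complex manifold. For an irreducible closed subvariety $W$, let $\mathrm{Eu}_W$ be MacPherson's local Euler obstruction. If $K$ is a constructible complex on $M$, the multiplicities $n_W$ of its characteristic cycle are characterized by
$$\chi(K_y)=\sum_W n_W(-1)^{\dim W}\mathrm{Eu}_W(y),\qquad y\in M;$$
see [7, §4.3]. For $W$ algebraic or compact, put
$$\mathrm{gdeg}(W)=(-1)^{\dim W}\int_W \mathrm{Eu}_W\,d\chi .$$
Integrating the previous identity gives, for $K$ algebraically constructible or compactly supported,

$$\chi(M,K)=\sum_W n_W\,\mathrm{gdeg}(W).\tag{2.1}$$

This concerns only constructible functions, so it holds over any field. For semiabelian $M$, formula (1.1) identifies $\mathrm{gdeg}(W)$ with the degree of the Gauss map.

The following statement collects known facts; compare [2], [9], [16].

**(2.2) Proposition.** *If $f:X\to M$ is admissible, then $\mathrm{gdeg}(W)\geq 0$ for every irreducible closed $W\subset f(X)$.*

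*Proof:* Case (a) is [9]. In cases (b) and (c), $W$ is compact and Moishezon. Put $d=\dim W$. Choose a projective manifold $\widehat W$ and a birational morphism $\nu:\widehat W\to W$ that factors through the Nash blow-up. Let $T\subset\nu^*TM$ be the rank $d$ subbundle extending the tangent bundle of the smooth part of $W$. By [18],
$$\mathrm{gdeg}(W)=\int_{\widehat W}c_d(T^*).$$
This is nonnegative if $T^*$ is nef [5, Theorem 2.5]. In case (b), $T^*$ is a quotient of a nef bundle, so it is nef.

In case (c), identify the horizontal tangent bundle with the Hodge bundle $\mathfrak g^{-1,1}$. A general tangent space of $W$ is the image of a tangent space of a subvariety of $X$. It is therefore an abelian subspace of $\mathfrak g^{-1,1}$, and by continuity so is every fiber of $T$. Along horizontal maps, Griffiths' curvature formula for the Hodge metric reads
$$(\Theta(\xi,\bar\xi)\eta,\eta)=\|[\xi,\eta]\|^2-\|[\xi^*,\eta]\|^2$$
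(see [3, Chapter 13]). The image of $d\nu$ lies in $T$, so the first term vanishes for $\eta\in T$. Curvature decreases in holomorphic subbundles. Hence $T$ is Griffiths seminegative and $T^*$ is nef. ∎

We also need a standard fact about a normal projective variety $Z$. Its Picard variety is an abelian variety, and its Albanese morphism $a:Z\to A$ induces an isomorphism

$$a^*:H^1(A,\mathbb R)\to H^1(Z,\mathbb R).\tag{2.3}$$

Thus $b_1(Z)>0$ gives a nonconstant admissible map, as claimed after Theorem 1.3. An integral variation with infinite monodromy has a nonconstant period map, which is admissible on a finite étale cover with torsion-free monodromy.

## 3. Characteristic cycle of a direct image. Proof of Theorems 1.2 and 1.3

For a holomorphic function $g$, let $\phi_g$ be the vanishing cycle functor, normalized by

$$\phi_gF=(R\Gamma_{\{\mathrm{Re}\,g\geq 0\}}F)|_{g^{-1}(0)}.\tag{3.1}$$

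We use three of its properties, valid over any field; see [7, §§4.2, 5.2], [14], [21].

- It preserves perverse sheaves.
- It commutes with proper direct images.
- It vanishes at every point where $g$ is a submersion on the stratum through that point, for a Whitney stratification adapted to $F$.

Let $f:X\to M$ be admissible and $K=Rf_*F$. Choose Whitney stratifications of $X$ and $M$ with the following properties [10, I.1.7]: $F$ and $K$ are constructible, $f(X)$ is a union of strata, and $f$ maps each stratum submersively onto a stratum.

Let $S\subset f(X)$ be a stratum with closure $W$. Choose a general point $y\in S$ and a covector $\xi\in(T^*_SM)_y$ outside the closures of the conormal bundles of the other strata. Choose a holomorphic function $g$ near $y$ with $g(y)=0$ and $dg(y)=\xi$, such that $g|_S$ has a nondegenerate critical point at $y$. The multiplicity of $T^*_WM$ in the characteristic cycle of $K$ is then

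$$n_W=\chi\big((\phi_gK)_y\big);\tag{3.2}$$

see [7, §4.3].

**(3.3) Lemma.** *Near $X_W=f^{-1}(y)$, the complex $F_W=\phi_{g\circ f}F$ is supported on $X_W$, and $n_W=\chi(X_W,F_W)$. If $F$ is perverse, then $F_W$ is a perverse sheaf on $X_W$.*

*Proof:* By the choice of $\xi$ and $g$, the graph of $dg$ over a small neighborhood of $y$ meets the conormal bundles of the strata only at $(y,\xi)$. So for $y'\neq y$ near $y$, the function $g$ is a submersion on the stratum through $y'$. Then $g\circ f$ is a submersion on the stratum through any point of $f^{-1}(y')$, and $\phi_{g\circ f}F$ vanishes there. Since $f$ is proper, this proves the first assertion.

Proper base change gives $(\phi_gK)_y=R\Gamma(X_W,F_W)$, so the second assertion follows from (3.2). The third holds because $\phi_{g\circ f}$ preserves perversity. The fiber $X_W$ is complete, so $F_W$ is algebraically constructible by Chow's theorem. ∎

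Theorem 1.2 follows from (2.1), applied to $K$, and Lemma 3.3.

*Proof of Theorem 1.3:* We use induction on the dimension of the support of $P$. The case of dimension zero is clear. Perverse sheaves have finite length and $\chi$ is additive, so we may assume that $P$ is simple, with irreducible support $Z$ of positive dimension.

Then $P$ is the intermediate extension of a local system on a smooth open subset of $Z$. Direct image under a finite map commutes with intermediate extension. Hence $P$ is the direct image of a perverse sheaf on $Z^\nu$.

Let $Z'\to Z^\nu$ be a connected étale cover of degree $m$ with a nonconstant admissible map $f$. Let $P'$ be the pullback of this perverse sheaf to $Z'$. By Theorem 1.2,
$$m\,\chi(X,P)=\chi(Z',P')=\sum_W\mathrm{gdeg}(W)\,\chi(Z'_W,P'_W).$$
Since $Z'$ is irreducible and $f$ is nonconstant, each fiber $Z'_W$ has dimension less than $\dim Z$. The map $Z'_W\to X$ is finite, so the direct image of $P'_W$ is a perverse sheaf on $X$ with support of smaller dimension. By induction $\chi(Z'_W,P'_W)\geq 0$. Proposition 2.2 finishes the proof. ∎

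**(3.4) Example.** Let $C\subset\mathbb P^2$ be the dual of a smooth cubic, a sextic of geometric genus one with nine cusps. In a general pencil of sextics through $C$, every other member is smooth or is irreducible with one node. The total space of the pencil is smooth. Pull it back by a double cover $E\to\mathbb P^1$ branched at four points corresponding to smooth members.

We get a smooth surface $X$ fibered over the elliptic curve $E$ and containing no rational curve. By Corollary 1.4, all perverse sheaves on $X$ have nonnegative Euler characteristic. But $C\subset X$ is homeomorphic to a torus and $\mathrm{Eu}_C=2$ at each cusp, so $\mathrm{gdeg}(C)=-9$. The inequality on $X$ therefore cannot be obtained term by term from (2.1).

## 4. A Morse inequality for a holomorphic 1-form

Fix coefficients of type (i) or (ii). For a subgroup $H\subset\Gamma$, let $R_H$ be the von Neumann algebra of $H$ in case (i), and the division subring generated by $kH$ in case (ii). Let $\dim_H$ be the corresponding dimension function, which is additive on exact sequences. We need two properties.

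**(R1)** If $C$ is a bounded complex of finitely generated free $kH$-modules, then
$$\dim_\Gamma H^i(C\otimes_{kH}R)=\dim_H H^i(C\otimes_{kH}R_H).$$

**(R2)** Let $H'\subset H$ have index $m$. In case (ii), assume that $H$ is finitely generated and that $H'$ is the preimage of $m\mathbb Z$ under a surjection $H\to\mathbb Z$. Then $R_H=kH\otimes_{kH'}R_{H'}$, and $\dim_{H'}=m\dim_H$ on $R_H$-modules.

In case (i) these are proved in [17, Chapter 6]. In case (ii), (R1) is clear. For (R2), let $N$ be the kernel of $H\to\mathbb Z$ and let $t$ lift a generator. Hughes-freeness means that the powers of $t$ are linearly independent over $R_N$. Thus $R_H$ and $R_{H'}$ are the Ore fields of fractions of the skew Laurent rings $R_N[t^{\pm1}]$ and $R_N[t^{\pm m}]$. It follows that $1,t,\dots,t^{m-1}$ is a basis of $R_H$ over $R_{H'}$.

Let $Y$ be a compact subanalytic space mapping to $X$, and let $F$ be a constructible complex on $Y$. Define $b_i(Y,F)$ using the pullback of $R$. A triangulation shows that $R\Gamma(Y,F\otimes k\Gamma)$ is represented by a bounded complex of finitely generated free $k\Gamma$-modules. The numbers $b_i(Y,F)$ are therefore finite, and

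$$\sum_i(-1)^ib_i(Y,F)=\chi(Y,F).\tag{4.1}$$

They are subadditive in exact triangles and unchanged by proper direct images over $X$.

Suppose that $Y$ is connected and that $\pi_1(Y)$ has image $H$ in $\Gamma$. Let $Y'\to Y$ be the cover attached to a subgroup $H'$ as in (R2). The two properties give

$$b_i(Y',F|_{Y'})=m\,b_i(Y,F).\tag{4.2}$$

Now let $Z$ be an irreducible normal projective variety mapping to $X$. Let $H$ be the image of $\pi_1(Z)$ in $\Gamma$, and suppose we are given a surjection $H\to\mathbb Z$.

By (2.3), the resulting class in $H^1(Z,\mathbb Z)$ is represented by $\mathrm{Re}\,a^*\lambda$ for a holomorphic 1-form $\lambda$ on the Albanese variety. Integration gives a map $h:Z\to\mathbb R/\mathbb Z$. Locally $h$ is the real part of a holomorphic primitive of $a^*\lambda$, and these primitives are nonconstant.

Let $P$ be a perverse sheaf on $Z$, and choose a Whitney stratification adapted to it. Let $C$ be the set of points at which $a^*\lambda$ vanishes on the tangent space of the stratum. It is a closed subvariety, different from $Z$, and the local primitives are locally constant on it.

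Let $C_1,\dots,C_r$ be the connected components of $C$. The local primitives vanishing on $C_j$ glue to a holomorphic function $u_j$ on a neighborhood of $C_j$. Put $P_j=\phi_{u_j}P$. This is a perverse sheaf supported on $C_j$.

**(4.3) Proposition.** *For all $i$ we have $b_i(Z,P)\leq\sum_j b_i(C_j,P_j)$.*

*Proof:* The set $h(C)$ is finite. After adding a constant to $h$, we may assume that it does not contain $0$. Let $Z_m\to Z$ be the cyclic cover of degree $m$, with its map $h_m:Z_m\to\mathbb R/m\mathbb Z$, and put
$$L=Rh_{m*}\big((P\otimes R)|_{Z_m}\big).$$
Let $\widetilde L$ be the pullback of $L$ to the closed interval $[0,m]$. By Thom's isotopy lemma, $\widetilde L$ is locally constant away from the finitely many points lying over $h(C)$.

The stalks of $\widetilde L$ at both ends are $B=R\Gamma(h^{-1}(0),P\otimes R)$, which does not depend on $m$. Put $\beta_i=\dim_\Gamma H^i(B)$, a finite number.

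Let $c\in(0,m)$ lie over $h(C)$. By proper base change,
$$(R\Gamma_{[c,m]}\widetilde L)_c=R\Gamma\big(h_m^{-1}(c),\,R\Gamma_{\{h_m\geq c\}}(P\otimes R)\big),$$
where the inequality is read in a neighborhood of the level set. The complex on this level set vanishes away from the preimage of $C$, because $h_m$ is a stratified submersion there. On a copy of $C_j$ it equals $P_j\otimes R$, by (3.1). Each $C_j$ has exactly $m$ copies in $Z_m$.

Let $N_m$ be the homotopy fiber of the restriction $R\Gamma([0,m],\widetilde L)\to\widetilde L_0=B$. Passing through the points $c$ in increasing order exhibits $N_m$ as an iterated extension of the complexes $R\Gamma(C_j,P_j\otimes R)$, each taken $m$ times. Hence
$$\dim_\Gamma H^i([0,m],\widetilde L)\leq m\sum_jb_i(C_j,P_j)+\beta_i .$$
Gluing the two ends of the interval gives an exact triangle
$$R\Gamma(Z_m,P\otimes R)\to R\Gamma([0,m],\widetilde L)\to B\xrightarrow{+1}.$$
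Together with (4.2), this yields
$$m\,b_i(Z,P)\leq m\sum_jb_i(C_j,P_j)+\beta_i+\beta_{i-1}.$$
Divide by $m$ and let $m\to\infty$. ∎

## 5. Proof of Theorem 1.6

We again use induction on the dimension of the support, the case of dimension zero being clear. By subadditivity we may assume that $P$ is simple, with support $Z$ of positive dimension. As in Section 3, $P$ is the direct image of a perverse sheaf on $Z^\nu$.

Let $H$ be the image of $\pi_1(Z^\nu)$ in $\Gamma$. In case (ii), $H$ is nontrivial and finitely generated, so it maps onto $\mathbb Z$; we put $Z'=Z^\nu$. In case (i), let $Z'\to Z^\nu$ be the finite étale cover attached to a finite index subgroup of $H$ that maps onto $\mathbb Z$.

By (4.2), it suffices to prove the vanishing for the induced perverse sheaf $P'$ on $Z'$.Apply Proposition 4.3 to $(Z',P')$. Each $C_j$ has dimension less than $\dim Z$ and maps finitely to $X$. The direct image of $P'_j$ on $X$ is thus perverse, with support of smaller dimension. By induction $b_i(C_j,P'_j)=0$ for $i\neq 0$. Hence $b_i(Z',P')=0$ for $i\neq 0$. ∎

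## 6. Proof of Theorem 1.7

In this section $\Gamma=\pi_1(X)$ and the coefficients are of type (i). On curves and surfaces, largeness alone gives the vanishing we need.

**(6.1) Lemma.** *Let $X$ be a projective manifold with large fundamental group, and let $Q$ be a simple perverse sheaf on $X$. Suppose that $Q$ has support of dimension at most one, or that it is the intersection complex of a local system with finite monodromy on a surface. Then $b_i(X,Q)=0$ for $i\neq 0$.*

*Proof:* The case of a point is clear.

*Curves.* Suppose that $Q$ comes from a representation $V$ of $\pi_1(C^\circ)$, where $C^\circ$ is a smooth open subset of a curve. The homomorphism $\rho:\pi_1(C^\circ)\to\Gamma$ has infinite image $H$.

Only $b_{-1}$ and $b_1$ are in question. The first is the von Neumann dimension of the invariants in $V\otimes\ell^2\Gamma$. The second is the dimension of the coinvariants, and so equals the corresponding number for the conjugate dual of $V$. It therefore suffices to show that there are no nonzero invariants, for any $V$.

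An invariant is a square summable function $\psi:\Gamma\to V$ with $\psi(\rho(s)\gamma)=s\,\psi(\gamma)$ for all $s\in\pi_1(C^\circ)$. The values of $\psi$ span a subrepresentation $V'$, which factors through $H$. Every value of $\psi$ has a square summable $H$-orbit. Hence the operator norm of $s\in H$ on $V'$ tends to $0$ as $s$ leaves the finite subsets of $H$. If $V'\neq 0$, this contradicts $\|s\|\,\|s^{-1}\|\geq 1$.

*Surfaces.* Let $S$ be the support of $Q$. Choose a smooth projective surface $Y$ and a generically finite surjection $g:Y\to S$ trivializing the local system. By the decomposition theorem [4], $Q$ is a direct summand of $Rg_*\mathbb C_Y[2]$.

Let $\widetilde Y\to Y$ be the connected Galois cover whose group is the image of $\pi_1(Y)$ in $\Gamma$. This group has finite index in the image of $\pi_1(S^\nu)$, so it is infinite. It suffices to show that $\widetilde Y$ has no $L^2$-cohomology outside degree $2$. Degrees $0$ and $4$ are excluded because $\widetilde Y$ has infinite volume. By duality it remains to treat degree $1$.

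Give $\widetilde Y$ a Kähler metric pulled back from $Y$, and suppose that it has a nonzero $L^2$ harmonic 1-form. Since the covering group is infinite, the space of $L^2$ holomorphic 1-forms is then infinite-dimensional. Choose linearly independent $\alpha,\beta$ in it. They are closed and bounded, so
$$\sigma=i\alpha\wedge\bar\alpha+i\beta\wedge\bar\beta$$
is a closed real $L^2$ form of type $(1,1)$.

Its harmonic part $\sigma_0$ also has type $(1,1)$. The trace of $\sigma_0$ is an $L^2$ harmonic function and hence vanishes. So $\sigma_0$ is primitive, and therefore anti-self-dual. The difference $\sigma-\sigma_0$ is an $L^2$ limit of differentials of compactly supported forms, so
$$\int\sigma\wedge\sigma=\int\sigma_0\wedge\sigma_0=-\|\sigma_0\|^2\leq 0 .$$
But $\sigma\wedge\sigma$ is a positive constant times $|\alpha\wedge\beta|^2$ times the volume form. Thus $\alpha\wedge\beta=0$.

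We now use the $L^2$ Castelnuovo–de Franchis theorem of Napier and Ramachandran [20]. It states that if a connected complete Kähler manifold of bounded geometry has two linearly independent closed holomorphic 1-forms with zero wedge product, one of them in $L^2$, then it admits a proper holomorphic map onto a Riemann surface.

So $\widetilde Y$ is covered by compact curves, and a general one is not contracted by $g$. Its image is a curve in $X$ whose normalization has fundamental group with finite image in $\Gamma$. This contradicts largeness. ∎

**(6.2) Corollary.** *Let $X$ be a smooth projective threefold with large fundamental group. Let $u$ be a holomorphic function near a closed subvariety $C\neq X$, and suppose that $Q=\phi_u\mathbb C_X[3]$ is supported on $C$. Then $b_i(X,Q)=0$ for $i\neq 0$, and $\chi(X,Q)\geq 0$.*

*Proof:* Let $S$ be a two-dimensional component of the support of $Q$. Near a general point of $S$ we have $u=z^e$ for a local coordinate $z$. On an open subset of $S$, the sheaf $Q$ is thus given by the reduced cohomology of a locally constant family of $e$-element sets. This local system has finite monodromy.

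Lemma 6.1 therefore applies to every simple constituent of $Q$, and the vanishing follows by subadditivity. The inequality follows from (4.1). ∎

We can now prove Theorem 1.7. Largeness passes to finite étale covers, and both $\chi$ and the $L^2$-Betti numbers are multiplied by the degree. So we may replace $X$ by the cover in the statement.

For (a), apply Theorem 1.2 to $F=\mathbb C_X[3]$. Each $F_W$ has the form $\phi_u\mathbb C_X[3]$ and is supported on a fiber, which is a proper subvariety of $X$. By Corollary 6.2 and Proposition 2.2,
$$-\chi(X)=\sum_W\mathrm{gdeg}(W)\,\chi(X_W,F_W)\geq 0 .$$

For (b), choose a surjection $\pi_1(X)\to\mathbb Z$ and apply Proposition 4.3 with $Z=X$ and $P=\mathbb C_X[3]$. Corollary 6.2 gives $b_i(C_j,P_j)=0$ for all $j$ and all $i\neq 0$. Hence $b_i(X,\mathbb C_X[3])=0$ for $i\neq 0$, which is the assertion. ∎

## References

[1] D. Arapura, *Euler characteristics of Kollár-hyperbolic varieties*, arXiv:2509.04607.

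[2] D. Arapura, B. Wang, *Perverse sheaves on varieties with large fundamental groups*, arXiv:2109.07887.

[3] J. Carlson, S. Müller-Stach, C. Peters, Period Mappings and Period Domains, 2nd ed., Cambridge University Press, 2017.

[4] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque **100** (1982).

[5] J.-P. Demailly, T. Peternell, M. Schneider, *Compact complex manifolds with numerically effective tangent bundles*, J. Algebraic Geom. **3** (1994), 295–345.

[6] Y. Deng, B. Wang, *Linear Chern–Hopf–Thurston conjecture*, preprint, 2024. See also the survey [8].

[7] A. Dimca, Sheaves in Topology, Springer-Verlag, 2004.

[8] Y. Deng, *Topology, hyperbolicity, and the Shafarevich conjecture for complex algebraic varieties*, arXiv:2512.24458.

[9] J. Franecki, M. Kapranov, *The Gauss map and a noncompact Riemann–Roch formula for constructible sheaves on semiabelian varieties*, Duke Math. J. **104** (2000), 171–180.

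[10] M. Goresky, R. MacPherson, Stratified Morse Theory, Springer-Verlag, 1988.

[11] M. Gromov, *Sur le groupe fondamental d'une variété kählérienne*, C. R. Acad. Sci. Paris Sér. I **308** (1989), 67–70.

[12] A. Jaikin-Zapirain, *The universality of Hughes-free division rings*, Selecta Math. **27** (2021).

[13] A. Jaikin-Zapirain, D. López-Álvarez, *The strong Atiyah and Lück approximation conjectures for one-relator groups*, Math. Ann. **376** (2020), 1741–1793.

[14] M. Kashiwara, P. Schapira, Sheaves on Manifolds, Springer-Verlag, 1990.

[15] Y. Liu, L. Maxim, B. Wang, *Topology of subvarieties of complex semi-abelian varieties*, Int. Math. Res. Not. (2021).

[16] Y. Liu, L. Maxim, B. Wang, *Aspherical manifolds, Mellin transformation and a question of Bobadilla–Kollár*, arXiv:2006.09295.

[17] W. Lück, $L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory, Springer-Verlag, 2002.

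[18] R. MacPherson, *Chern classes for singular algebraic varieties*, Ann. of Math. **100** (1974), 423–432.

[19] OpenAI, *A projective fourfold with large fundamental group and non-Stein universal cover*, preprint, 2026.

[20] T. Napier, M. Ramachandran, *$L^2$ Castelnuovo–de Franchis, the cup product lemma, and filtered ends of Kähler manifolds*, J. Topol. Anal. **1** (2009), 29–64.

[21] J. Schürmann, Topology of Singular Spaces and Constructible Sheaves, Birkhäuser, 2003.
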